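\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\bm{X}}
\newcommand{\Ub}{\bar U}
\newcommand{\op}{o_{\mathbb P}}
\newcommand{\Op}{O_{\mathbb P}}
\newcommand{\tc}{\tau_{\mathrm{cov}}}
\newcommand{\topt}{\tau_{\mathrm{opt}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\title{\textbf{Optimal sample sizes for exact community recovery\\ in network time series}}
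\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $T$ observations of an $N$-dimensional vector autoregression driven by an unobserved stochastic blockmodel with degrees of order $d$. Spectral clustering of the sample covariance matrix is known to recover the communities exactly when $T\gtrsim N^2\log^2N$. We show that $T\gtrsim N\log N$ suffices, and we find the sharp threshold of this algorithm. For the adjacency model, we then prove that the best possible sample size has order $d^2\log(1+N\log N/d^2)$, from logarithmic degrees up to dense graphs, and that it is attained in polynomial time. When $d^2/(N\log N)\to\infty$ we also obtain the optimal constant. A refinement based on lagged covariances attains it, whereas spectral clustering alone does not. The analysis includes a tight row-wise eigenvector bound for Gaussian data that are dependent both over time and across series.
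\end{abstract}

\section{Introduction}

In many multivariate time series, the components influence one another along the edges of a network that is never recorded. If the network has communities, one would like to find them from the series alone. A natural model is a vector autoregression (VAR) whose coefficient matrix is a rescaled adjacency matrix or normalised Laplacian of a stochastic blockmodel (SBM). The basic question is how long the $N$ series must be observed before every one of them can be classified correctly.

\citet{martin2026} proved that spectral clustering of the sample covariance matrix achieves exact recovery in these models once the sample length satisfies $T\gtrsim N^2\log^2N$. Their simulations suggest that the underlying $\ell_{2,\infty}$ eigenvector bound loses a factor $\sqrt N$. They pose tight bounds under simultaneous temporal and cross-sectional dependence as an open problem.

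This paper has three main results. The first removes the factor $\sqrt N$. The same algorithm therefore achieves exact recovery with $T\gtrsim N\log N$ (Theorem~\ref{thm:rowwise}). When the degree scale $d$ grows faster than $\log N$, the algorithm has a sharp threshold at $\tc N\log N$, for an explicit constant $\tc$ (Theorem~\ref{thm:cov}).

The second result concerns all estimators. In the adjacency model, the sample length that is necessary and sufficient for exact recovery is, up to constant factors,
\begin{equation}\label{eq:Tstar}
T_\star=d^2\log\Big(1+\frac{N\log N}{d^2}\Big),
\end{equation}
throughout the range $C_0\log N\le d\le N$ (Theorem~\ref{thm:order}). For sparse networks this is far smaller than $N$. It has order $\log^3N$ at the lower end of the range.

The third result gives the constant when $d^2/(N\log N)\to\infty$. In the adjacency model the information-theoretic threshold is then $\topt N\log N$, where $\topt<\tc$ is explicit. It is attained by an algorithm that needs no model parameter other than the number of communities (Theorem~\ref{thm:sharp}).

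\subsection{Related literature}

Three lines of work bear on these results. The first is community detection without an observed graph. For network VARs, \citet{gudmundsson2021} bound the fraction of misclassified series. The closest work is \citet{martin2026}, and we know of no later improvement of its exact recovery theorem. For binary interacting chains on a dense random graph, \citet{chevallier2024} obtain exact recovery with about $N^2$ observations. They prove a lower bound of order $N\log N$ in a closely related setting and suggest that this is the true order. \citet{coelho2026} describe the population covariances of a blockmodel version of those chains. Optimal sample sizes for independent observations, with no latent random graph, were found by \citet{berthet2019} for the Ising blockmodel. Two devices that we use come from the theory for observed graphs: refining a preliminary clustering \citep{gao2017}, and exchanging two labels to defeat maximum likelihood \citep{abbe2016}.

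The second is entrywise perturbation theory. Leave-one-out analysis \citep{abbe2020,chen2021} relies on independence, although \citet{fan2024} accommodate contemporaneous cross-sectional dependence. We apply it only to the graph. For the time series we follow \citet{koltchinskii2016}, who apply Gaussian concentration to the remainder in the expansion of a spectral projector for i.i.d.\ samples. We observe that this step tolerates dependence, and that a reflection symmetry of the model removes the relevant part of the bias.

The third is sparse signal detection. The change in \eqref{eq:Tstar} near $d=\sqrt N$ is of the kind found by \citet{ingster2010} and \citet{collier2017}. Our use of thresholding for the upper bound, and of $\chi^2$ divergences between mixtures for the lower bound, is borrowed from that literature.

\subsection{Notation}

We write $[N]=\{1,\dots,N\}$, $e_i$ for a standard basis vector, $\bm 1$ for a vector of ones, and $M'$ for the transpose of $M$. The Euclidean and spectral norms are both $\|\cdot\|$. The Frobenius norm is $\|\cdot\|_F$, the largest Euclidean norm of a row is $\|\cdot\|_{2,\infty}$, and the largest absolute entry is $\|\cdot\|_{\max}$. The Kronecker and entrywise products are $\otimes$ and $\odot$.

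Limits are taken as $N\to\infty$. We fix an arbitrary $\nu\ge1$, and ``with high probability'' means with probability $1-O(N^{-\nu})$. The constants $c,C>0$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, may depend on $\nu$, on the fixed parameters $(K,B,\pi,\rho)$ below, and on the approximation factor of $k$-means. They do not depend on the numbered constants $C_0$ and $C_1$.

\section{Model and estimation}

We work with the two models of \citet{martin2026}.

\begin{definition}[Stochastic blockmodel]
Let $B\in[0,1]^{K\times K}$ be symmetric, let $\pi$ be a probability vector with positive entries, and let $\alpha_N\in(0,1]$. The labels $z_1,\dots,z_N$ are drawn independently from $\pi$. Given the labels, $A$ is symmetric with unit diagonal, and its entries $A_{ij}\sim\mathrm{Bernoulli}(\alpha_NB_{z_iz_j})$, $i<j$, are independent.
\end{definition}

\begin{definition}[Adjacency and Laplacian models]
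Let $\rho\in(0,1)$. Given $A$, the process $(\X_t)$ is the stationary solution of
\[
\X_t=\Phi\X_{t-1}+\bm\epsilon_t,\qquad \bm\epsilon_t\overset{\mathrm{iid}}{\sim}\mathcal N(0,\Sigma).
\]
In the adjacency model $\Phi=\rho A/\|A\|$. In the Laplacian model $\Phi=\rho D^{-1/2}AD^{-1/2}$ with $D=\diag(A\bm1)$. Only $\X_1,\dots,\X_T$ are observed.
\end{definition}

Put $d=N\alpha_N$, $\zeta_k=\{i:z_i=k\}$ and $N_k=|\zeta_k|$. Let $Z\in\{0,1\}^{N\times K}$ be the membership matrix, and set $P=\alpha_NZBZ'$ and $\Ub=Z(Z'Z)^{-1/2}$. An estimator achieves \emph{exact recovery} when it returns the partition $\{\zeta_1,\dots,\zeta_K\}$.

By \emph{$k$-means} we mean any procedure that returns $K$ centres whose sum of squared distances is within a fixed factor of the optimum, and that assigns each point to a nearest centre. This covers exact $k$-means as well as polynomial-time approximations \citep{kanungo2004}.

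\begin{algo}[Spectral clustering; \citealp{martin2026}]\label{alg:cov}
Form $S_T=T^{-1}\sum_{t=1}^T\X_t\X_t'$. Let $U_S\in\R^{N\times K}$ contain its $K$ leading eigenvectors, and apply $k$-means to the rows of $U_S$.
\end{algo}

The thresholds depend on a $K\times K$ limit of $\Phi$. With $B_\pi=\diag(\pi)^{1/2}B\diag(\pi)^{1/2}$, define
\[
F=\rho\,B_\pi/\|B_\pi\|\qquad\text{or}\qquad F=\rho\,\diag(B\pi)^{-1/2}B_\pi\diag(B\pi)^{-1/2}
\]
in the adjacency or Laplacian model, respectively. In both cases $F$ is symmetric and $\|F\|=\rho$. We also write
\[
\Gamma_F=(I-F^2)^{-1},\qquad H=I+\Gamma_F,\qquad \delta_{kl}=\frac{e_k}{\sqrt{\pi_k}}-\frac{e_l}{\sqrt{\pi_l}} .
\]

\section{Theoretical results}

We begin with a perturbation theorem that involves no network. We then analyse Algorithm~\ref{alg:cov}, and finally compare it with the best possible estimator. The theorems and the lemma of this section are proved in Appendix~\ref{app}.

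\subsection{A row-wise eigenvector expansion for dependent data}

Let $X=(\X_1,\dots,\X_T)$ be any centred Gaussian $N\times T$ matrix whose $NT$ entries have a joint covariance matrix of norm at most $\kappa$. Let $\Gamma=\E S_T$ have eigenvalues $\gamma_1\ge\dots\ge\gamma_N$ and orthonormal eigenvectors $u_j$. Put $U=(u_1,\dots,u_K)$ and suppose that $\Delta=\gamma_K-\gamma_{K+1}>0$. Let $W$ be the orthogonal polar factor of $U_S'U$, and let $L_T\in\R^{N\times K}$ have columns
\[
L_Te_k=\sum_{j>K}\frac{u_j'S_Tu_k}{\gamma_k-\gamma_j}\,u_j .
\]

\begin{theorem}[Eigenvector expansion]\label{thm:expansion}
There are absolute constants $c,C>0$ with the following property. Suppose that $\omega=(\kappa/\Delta)\sqrt{N/T}\le c$, and fix $v\in\R^N$ and $1\le t\le N$. With probability at least $1-Ce^{-t}$,
\begin{equation}\label{eq:linear}
\|v'L_T\|\le C\omega\|v\|\sqrt{\frac{K+t}{N}},\qquad \|U_SW-U-L_T\|\le C\omega^2 .
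\end{equation}
If $U'X$ and $(I-UU')X$ are independent, then with the same probability
\begin{equation}\label{eq:remainder}
\|v'(U_SW-U-L_T)\|\le C\omega^2\Big\{\|v\|\sqrt{\frac{K+t}{N}}+\|U'v\|\Big\}.
\end{equation}
\end{theorem}

The independence condition holds for every stationary VAR with symmetric $\Phi$ and $\Sigma\propto I$, because the coordinates in an eigenbasis of $\Phi$ are then independent scalar autoregressions. The observed series themselves may be correlated at every lag.

\subsection{Clustering results for the sample covariance matrix}

\begin{assumption}[Regularity conditions]\label{ass}
The parameters $K\ge2$, $B$, $\pi$ and $\rho$ are fixed, $B$ is nonsingular, and $\Sigma=I$. Moreover, $d\ge C_0\log N$ for a sufficiently large constant $C_0$.
\end{assumption}

Logarithmic degrees with a large enough constant are needed even when $A$ is observed \citep{abbe2016}. Algorithm~\ref{alg:cov} is scale invariant, so the results about it cover $\Sigma\propto I$. Under Assumption~\ref{ass}, $F$ is nonsingular and the covariance of $\X_t$ given $A$ is $\Gamma=(I-\Phi^2)^{-1}$. We may thus take $\Phi U=U\Lambda$, where the diagonal matrix $\Lambda$ holds the $K$ eigenvalues of $\Phi$ of largest modulus.

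Call $z$ \emph{balanced} if $\max_k|N_k-N\pi_k|\le\sqrt{\nu N\log N}$. This holds with high probability by Hoeffding's inequality. The next lemma collects what we need about the graph. Bounds of this type are known \citep[see, for example,][]{abbe2020}; we give a short proof that covers both models.

\begin{lemma}\label{lem:graph}
Let Assumption~\ref{ass} hold and put $\eta=\sqrt{\log N/d}$. In either model, given any balanced $z$, the following hold with high probability.
\begin{enumerate}
\item[(a)] $\|A-P\|+\|AZ-PZ\|_{\max}\lesssim\eta d$, and all row sums of $A$ lie in $[cd,2d]$.
\item[(b)] $\rho A_{ij}/(2d)\le\Phi_{ij}\le CA_{ij}/d$ for all $i,j$, and $\|\Phi-\Ub F\Ub'\|\lesssim\eta$.
\item[(c)] For some orthogonal $O$, $\|UO-\Ub\|_{2,\infty}\lesssim\eta/\sqrt N$ and $\|O'\Lambda O-F\|\lesssim\eta$.
\end{enumerate}
\end{lemma}

\subsubsection{Exact recovery}

\begin{theorem}[Strong clustering]\label{thm:rowwise}
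Let Assumption~\ref{ass} hold, in either model. There is a constant $C$ such that, for $T\ge CN$, with high probability,
\[
\|U_SW-U\|_{2,\infty}\lesssim\sqrt{\frac{\log N}{T}},\qquad
\|U_SWO-\Ub\|_{2,\infty}\lesssim\sqrt{\frac{\log N}{T}}+\sqrt{\frac{\log N}{Nd}} .
\]
For $T\ge CN\log N$, Algorithm~\ref{alg:cov} achieves exact recovery with high probability.
\end{theorem}

\subsubsection{The threshold of spectral clustering}

Since Theorem~\ref{thm:expansion} identifies the leading term of the error, it also locates the point at which the algorithm starts to work.

\begin{theorem}[Sharp threshold for Algorithm~\ref{alg:cov}]\label{thm:cov}
Let Assumption~\ref{ass} hold, in either model, with $d/\log N\to\infty$ and $T/N\to\infty$. Fix $\varepsilon\in(0,1)$ and set
\[
\tc=\max_{k\ne l}\frac{8\,\delta_{kl}'(I-F^2)F^{-4}\delta_{kl}}{\|\delta_{kl}\|^4}.
\]
The probability that Algorithm~\ref{alg:cov} achieves exact recovery tends to one if $T\ge(1+\varepsilon)\tc N\log N$, and to zero if $T\le(1-\varepsilon)\tc N\log N$.
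\end{theorem}

\subsection{Optimal clustering results}

\subsubsection{The optimal order of the sample size}

The threshold in Theorem~\ref{thm:cov} does not involve $d$. In a sparse network, however, each edge has a comparatively large coefficient, of order $1/d$. The next algorithm exploits this by thresholding lagged covariances.

\begin{algo}[Thresholded lagged covariances]\label{alg:thr}
Let $n=\lceil C_1T_\star\rceil$ for a large constant $C_1$, and let $h=\rho\sqrt n/(10d)$. Let $\psi:\R\to[0,1]$ be even and continuously differentiable, with $\psi=0$ on $[-h,h]$, $\psi=1$ outside $[-h-1,h+1]$, and derivative $|\dot\psi|\le2$.
\begin{enumerate}
\item Split the times $2,4,\dots,8n$ into sets $\mathcal T_0,\dots,\mathcal T_3$ of size $n$. With $\bm V_t=\X_{t-1}+\X_{t+1}$ and $g\sim\mathcal N(0,1)$, put
\[
Y^{(r)}_{ij}=\frac{\sum_{t\in\mathcal T_r}X_{i,t}V_{j,t}}{(\sum_{t\in\mathcal T_r}V_{j,t}^2)^{1/2}},\qquad
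\hat A^{(r)}_{ij}=\psi(Y^{(r)}_{ij})-\E\psi(g).
\]
\item Apply $k$-means to the rows of the matrix of $K$ leading left singular vectors of $\hat A^{(0)}$. Call the resulting membership matrix $\hat Z$.
\item Return the $k$-means clustering of the rows of $\hat A^{(3)}\hat A^{(2)}\hat A^{(1)}\hat Z$.
\end{enumerate}
\end{algo}

\begin{theorem}[Optimal sample size]\label{thm:order}
Let Assumption~\ref{ass} hold and define $T_\star$ by \eqref{eq:Tstar}. There are constants $c_\star,C_\star>0$ such that the following hold.
\begin{enumerate}
\item[(a)] In either model, if $T\ge C_\star T_\star$, then exact recovery is achieved with high probability by Algorithm~\ref{alg:thr} when $d^2\le N\log N$, and by Algorithm~\ref{alg:cov} otherwise.
\item[(b)] In the adjacency model, if $T\le c_\star T_\star$, then the probability of exact recovery tends to zero for every estimator, even one that knows $(B,\pi,\rho,\alpha_N)$.
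\end{enumerate}
\end{theorem}

\begin{remark}
The order of $T_\star$ is $d^2\log N$ for $d\le N^{1/2-c}$, is $N\log\log N$ at $d=\sqrt N$, and is $N\log N$ for $d^2\ge N\log N$. Algorithm~\ref{alg:cov} is therefore of optimal order in the last regime. In the first regime its threshold is larger than necessary by a power of $N$.
\end{remark}

\subsubsection{The optimal constant}

In denser networks, lagged covariances still improve the constant.

\begin{algo}[Lagged refinement]\label{alg:ref}
Let $T_1=\lceil N\sqrt{\log N}\rceil$ and $m=\lceil\log^2N\rceil$. Write $\mathrm{ave}$ for the average over $T_1+m<t<T$.
\begin{enumerate}
\item Run Algorithm~\ref{alg:cov} on the first $T_1$ observations, obtaining an embedding $\hat U$ and centres $\hat c_1,\dots,\hat c_K\in\R^K$.
\item With $f_t=\hat U'\X_t$, put $\hat\Gamma=\mathrm{ave}(f_tf_t')$, $\hat F=\mathrm{ave}(f_{t+1}f_t')\hat\Gamma^{-1}$, $\hat H=I+\hat\Gamma$, and
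\[
s_i=\mathrm{ave}\{X_{i,t}(f_{t-1}+f_{t+1}-\hat Ff_t)\}+\hat F\hat U'e_i .
\]
\item Assign $i$ to a label $k$ that minimises $\|\hat H^{-1/2}(s_i-\hat H\hat F\hat c_k)\|$.
\end{enumerate}
\end{algo}

\begin{theorem}[Sharp information-theoretic threshold]\label{thm:sharp}
Let Assumption~\ref{ass} hold, fix $\varepsilon\in(0,1)$, and set
\[
\mathcal I_{kl}=\delta_{kl}'FHF\delta_{kl},\qquad \topt=\max_{k\ne l}\,8/\mathcal I_{kl}.
\]
\begin{enumerate}
\item[(a)] In either model, if $d/\log N\to\infty$ and $T\ge(1+\varepsilon)\topt N\log N$, then Algorithm~\ref{alg:ref} achieves exact recovery with probability tending to one.
\item[(b)] In the adjacency model, if $d^2/(N\log N)\to\infty$ and $T\le(1-\varepsilon)\topt N\log N$, then the probability of exact recovery tends to zero for every estimator, even one that knows $(B,\pi,\rho,\alpha_N)$.
\end{enumerate}
\end{theorem}

\begin{remark}
We always have $\topt<\tc$. Indeed, with $V=(I-F^2)F^{-4}$, the Cauchy--Schwarz inequality gives $\delta'V\delta/\|\delta\|^4\ge1/(\delta'V^{-1}\delta)$, while $FHF=V^{-1}+2F^2$. For two equally likely communities with $B_{11}=B_{22}=a$ and $B_{12}=b$, put $\phi=\rho(a-b)/(a+b)$. Then
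\[
\tc=\frac{2(1-\phi^2)}{\phi^4},\qquad \topt=\frac{2(1-\phi^2)}{\phi^2(2-\phi^2)} .
\]
At $\phi=1/2$, for example, the refinement lowers the threshold by a factor of seven.
\end{remark}

\subsection{Relation to existing results}

For fixed model parameters, Theorem~3.8 of \citet{martin2026} bounds $\|U_SW-U\|_{2,\infty}$ by a quantity of order $\sqrt{N\log(T+N)/T}$, provided that $T\gtrsim N\log^3T$. Theorem~\ref{thm:rowwise} gains a factor of at least $\sqrt N$ and requires only $T\gtrsim N$. Their Theorems~3.9 and~3.14 give exact recovery for $T\gtrsim N^2\log^2N$. We reduce this by a factor $N\log N$, and we do not need their additional conditions on $B$ for the Laplacian model. Their failure probabilities are stated as powers of $N+T$ and ours as powers of $N$, which is equivalent when $T$ is polynomial in $N$. Theorems~\ref{thm:cov}, \ref{thm:order} and~\ref{thm:sharp} have no counterpart in that paper.

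The order $N\log N$ for dense graphs agrees with the one suggested by \citet{chevallier2024}. Their chains are binary, so our theorems do not settle their question.

\subsection{General error covariance and directed graphs}\label{sec:general}

For any stationary Gaussian VAR with $\|\Phi\|\le\rho$, the moving average representation shows that we may take $\kappa=\|\Sigma\|/(1-\rho)^2$. If $K$ and $\kappa/\Delta$ are bounded and $T\ge CN$, then \eqref{eq:linear} and a union bound give, with high probability,
\begin{equation}\label{eq:general}
\|U_SW-U\|_{2,\infty}\lesssim\sqrt{\log N/T}+N/T .
\end{equation}
Here $U$ consists of eigenvectors of $\Gamma$. The bound covers weighted directed graphs and general $\Sigma$, for which Theorem~3.17 of \citet{martin2026} has order $\sqrt{N\log(T+N)/T}$. The term $N/T$ cannot be removed over the whole class of Gaussian arrays in Theorem~\ref{thm:expansion}, even when $U$ is delocalised. Appendix~\ref{app:example} gives a stationary example.

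\section{Discussion}

For the adjacency model, the order of the optimal sample size is now known for all $d\ge C_0\log N$, and the constant is known when $d^2/(N\log N)\to\infty$. We have not determined the constant when $d^2=O(N\log N)$. For the Laplacian model, we have proved all the upper bounds and the converse for Algorithm~\ref{alg:cov}, but no lower bound for arbitrary estimators. Algorithm~\ref{alg:thr} is tuned with the model parameters, and an adaptive version would be useful. Finally, the proofs use Gaussian innovations throughout. Other innovation laws would require different tools and could change the optimal constant.

\appendix
\section{Proofs of main results}\label{app}

\subsection{Auxiliary results}

We use the Bernstein, Davis--Kahan and Wedin inequalities in their standard forms \citep{chen2021}. We also use the fact that an $L$-Lipschitz function of a standard Gaussian vector is within $L\sqrt{2t}$ of its mean with probability at least $1-2e^{-t}$.

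\paragraph{Quadratic forms.} Let $\xi\sim\mathcal N(0,\mathcal C)$ and $Q=\xi'M\xi$, with $M$ symmetric. Then $\Var Q\le2\|\mathcal C\|^2\|M\|_F^2$, and
\begin{equation}\label{eq:chaos}
\Pb\big\{|Q-\E Q|>\sqrt{2t\Var Q}+2t\|\mathcal C\|\|M\|\big\}\le2e^{-t};
\end{equation}
see \citet[Example~2.12]{boucheron2013}. In particular, let $\xi_1,\dots,\xi_n\in\R^N$ be centred and jointly Gaussian, with joint covariance of norm at most $\kappa$. Put $E=n^{-1}\sum_s(\xi_s\xi_s'-\E\xi_s\xi_s')$. Then
\begin{equation}\label{eq:cov}
|\tr(ME)|\le2\kappa\|M\|_F\big(\sqrt{t/n}+t/n\big),\qquad \|E\|\le C\kappa\big(\sqrt{N/n}+N/n\big),
\end{equation}
with probabilities at least $1-2e^{-t}$ and $1-2e^{-N}$, respectively. The second bound follows from the first by taking a $1/4$-net of the unit sphere.

\paragraph{The law of the series.} Let $\Phi$ be symmetric with $\|\Phi\|\le\rho$, and let $\Sigma=I$. Diagonalising $\Phi$ shows that $\E\X_{t+r}\X_t'=\Phi^{|r|}\Gamma$. It also shows that, for $T\ge2$, the stacked observations have precision matrix
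\begin{equation}\label{eq:precision}
\Theta(\Phi)=I-J_1\otimes\Phi+J_0\otimes\Phi^2\succeq(1-\rho)^2I .
\end{equation}
Here $J_1$ is the adjacency matrix of the path on $[T]$, and $J_0=\diag(0,1,\dots,1,0)$.

\paragraph{Divergences.} For probability measures $Q_1,Q_2$ and any event $\mathcal E$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
Q_1(\mathcal E)^2\le\{1+\chi^2(Q_1\|Q_2)\}\,Q_2(\mathcal E).
\end{equation}
Suppose that $Q_1,Q_2$ are centred Gaussian with precisions $\Theta_1,\Theta_2$, that one of these is at least $(1-\rho)^2I$, and that $\|\Theta_1-\Theta_2\|\le(1-\rho)^2/4$. If $\lambda_j$ are the eigenvalues of $\Theta_2^{-1}\Theta_1$, then
\begin{equation}\label{eq:gauss}
1+\chi^2(Q_1\|Q_2)=\prod_j\frac{\lambda_j}{\sqrt{2\lambda_j-1}}\le\exp(C\|\Theta_1-\Theta_2\|_F^2).
\end{equation}
Finally, let $\varphi_\mu$ be the $\mathcal N(\mu,1)$ density and put $f_p=(1-p)\varphi_0+p\varphi_\mu$. Since $f_p\ge\varphi_0/2$ or $f_p\ge\varphi_\mu/2$,
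\begin{equation}\label{eq:mix}
\chi^2(f_q\|f_p)=(p-q)^2\int\frac{(\varphi_\mu-\varphi_0)^2}{f_p}\le2(p-q)^2(e^{\mu^2}-1).
\end{equation}

The following lemma is standard \citep[compare][Lemma~5.3]{lei2015}.

\begin{lemma}\label{lem:kmeans}
Let $z$ be balanced, let $c_1,\dots,c_K$ be at mutual distance at least one, and suppose that $\sum_i\|x_i-c_{z_i}\|^2\le\delta^2N$ for a small enough $\delta$. After relabelling, $k$-means applied to $(x_i)$ returns centres with $\|\hat c_k-c_k\|\lesssim\delta$ and misclassifies $O(\delta^2N)$ points. If also $\max_i\|x_i-c_{z_i}\|\le1/4$, it misclassifies none.
\end{lemma}

\begin{proof}
Approximate optimality gives $\sum_i\|\hat c_{\hat z_i}-c_{z_i}\|^2\lesssim\delta^2N$. Hence each $c_k$ has an estimated centre within $O(\delta)$, and these $K$ centres are distinct. Each misclassified point contributes at least $1/4$ to the sum. The last claim holds because points are assigned to a nearest centre.
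\end{proof}

\subsection{Proof of Theorem~\ref{thm:expansion}}

Put $E=S_T-\Gamma$, $\Pi=UU'$ and $\hat\Pi=U_SU_S'$. Since $\Delta\le\gamma_1\le\kappa$, we have $T\ge N/c^2$. By \eqref{eq:cov}, the set $\mathcal G=\{X:\|E\|\le C\omega\Delta\}$ has probability at least $1-2e^{-N}$. Choose $c$ so that $\|E\|\le\Delta/4$ on $\mathcal G$.

Let $\gamma_\ast=(\gamma_K+\gamma_{K+1})/2$ and $G_s=\{\Gamma-(\gamma_\ast+\mathrm is)I\}^{-1}$, so that $\|G_s\|\le(\Delta^2/4+s^2)^{-1/2}$. On $\mathcal G$, exactly $K$ eigenvalues of $S_T$ exceed $\gamma_\ast$. Integrating the difference of the two resolvents along the line $\gamma_\ast+\mathrm i\R$ gives
\begin{equation}\label{eq:series}
\hat\Pi-\Pi=\sum_{k\ge1}\Pi_k(E),\qquad \Pi_k(E)=\frac{(-1)^k}{2\pi}\int_{\R}G_s(EG_s)^k\,ds .
\end{equation}
The $k$-linear map defining $\Pi_k$ has norm at most $\frac12(2/\Delta)^k$, and evaluating the first integral gives $\Pi_1(E)U=L_T$. Write $R(E)=\sum_{k\ge2}\Pi_k(E)$. For $E,\tilde E$ arising from $X,\tilde X\in\mathcal G$, summing the series yields
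\begin{equation}\label{eq:lip}
\|R(E)\|\le C\omega^2,\qquad \|R(E)-R(\tilde E)\|\le\frac{C\omega}{\Delta}\|E-\tilde E\|\le\frac{C\omega}{\Delta}\sqrt{\frac\kappa T}\,\|X-\tilde X\|_F .
\end{equation}
The last step uses $\|X\|^2\le2\kappa T$ on $\mathcal G$. Moreover,
\begin{equation}\label{eq:polar}
U_SW=\hat\Pi U(U'\hat\Pi U)^{-1/2}=\{U+L_T+R(E)U\}\{I+U'R(E)U\}^{-1/2}.
\end{equation}
This proves the second bound in \eqref{eq:linear}.

Fix a unit vector $w\in\R^K$. Write $v'\Pi_1(E)Uw=\tr(ME)$ with $M$ symmetric. This functional is bounded by $\|v\|\|E\|/\Delta$ for every symmetric $E$. Taking $E=M$ gives $\|M\|_F\le\|v\|/\Delta$. The first bound in \eqref{eq:linear} now follows from \eqref{eq:cov} and a union bound over a $1/2$-net of at most $5^K$ vectors $w$.

For \eqref{eq:remainder}, put $f(X)=v'(I-\Pi)R(E)Uw$ on $\mathcal G$. Extend $f$ to a function $\tilde f$ on $\R^{N\times T}$ with the same Lipschitz constant. Let $\mathcal J=2\Pi-I$. The independence assumption implies that $\mathcal JX$ has the same law as $X$. Since $\mathcal J$ commutes with $\Gamma$, replacing $X$ by $\mathcal JX$ replaces $E$ by $\mathcal JE\mathcal J$ and $R(E)$ by $\mathcal JR(E)\mathcal J$. It therefore preserves $\mathcal G$ and changes the sign of $f$.

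Hence $\{\tilde f(X)-\tilde f(\mathcal JX)\}/2$ has mean zero and equals $f$ on $\mathcal G$. By \eqref{eq:lip}, it is a function of a standard Gaussian vector with Lipschitz constant at most $C\|v\|\omega\kappa/(\Delta\sqrt T)=C\|v\|\omega^2/\sqrt N$. Gaussian concentration and the same net give
\[
\|v'(I-\Pi)R(E)U\|\le C\omega^2\|v\|\sqrt{(K+t)/N}.
\]
Also $\|v'\Pi R(E)U\|\le C\omega^2\|U'v\|$. Substituting these bounds and \eqref{eq:linear} into \eqref{eq:polar} proves \eqref{eq:remainder}. \qed

\subsection{Proof of Lemma~\ref{lem:graph}}

The scalar and matrix Bernstein inequalities give the norm bounds in (a). The $i$th row sum of $A$ is then $d\{(B\pi)_{z_i}+O(\eta)\}$, and the entries of $B\pi$ lie in $(0,1]$. Since $P=d\,\Ub\{B_\pi+O(\eta)\}\Ub'$, parts (a) and (b) follow.

For (c), put $M=\rho D^{-1/2}AD^{-1/2}$, where $D=d\|B_\pi\|I$ in the adjacency model. Thus $M$ is a positive multiple of $\Phi$ in both models. Let $A_i$ be $A$ with its $i$th row and column, including the diagonal entry, replaced by those of $P$. Define $D_i$ and $M_i$ from $A_i$ in the same way, and let $(U_i,\Lambda_i)$ be the $K$ eigenpairs of $M_i$ of largest modulus. As in (b), both $M$ and $M_i$ are within $O(\eta)$ of $\Ub F\Ub'$. In particular, $\|\Lambda_i^{-1}\|\lesssim1$ and $\|U_iU_i'-\Ub\Ub'\|\lesssim\eta$.

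Set $R=D^{-1/2}D_i^{1/2}$ and $\tilde M=\rho D_i^{-1/2}AD_i^{-1/2}$, so that $M=R\tilde MR$ and
\begin{equation}\label{eq:loo}
MU_i-U_i\Lambda_i=R\tilde M(R-I)U_i+R(\tilde M-M_i)U_i+(R-I)U_i\Lambda_i .
\end{equation}
We have $A-A_i=e_iw'+we_i'$, where $w_j=A_{ij}-P_{ij}$ for $j\ne i$, and $w_i\in[0,1/2]$ is deterministic. The vector $w$ is independent of $A_i$, and $\|w\|\lesssim\sqrt d$ by (a). Conditionally on $A_i$, Bernstein's inequality gives $\|w'D_i^{-1/2}U_i\|\lesssim\sqrt{\log N}\,\|U_i\|_{2,\infty}$; by a union bound this holds for all $i$. The middle term of \eqref{eq:loo} is therefore $O(\eta\|U_i\|_{2,\infty})$.

The other two terms obey the same bound. Indeed, $|R_{ii}-1|\lesssim\eta$ and $|R_{jj}-1|\lesssim|w_j|/d$ for $j\ne i$, so $\|R-I\|_F\lesssim\eta$. The Davis--Kahan theorem now gives
\[
\|UU'-U_iU_i'\|\lesssim\eta\|U_i\|_{2,\infty}\le\eta\big(\|U\|_{2,\infty}+\|UU'-U_iU_i'\|\big).
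\]
As $\eta$ is small, $\|UU'-U_iU_i'\|\lesssim\eta\|U\|_{2,\infty}$.

Every entry in row $i$ of $M_i-\Ub F\Ub'$ is $O(\eta/N)$. Hence $e_i'M_i=e_i'\Ub\Ub'M_i+O(\eta/\sqrt N)$ in Euclidean norm, and
\[
e_i'U_iU_i'=e_i'M_iU_i\Lambda_i^{-1}U_i'=e_i'\Ub\Ub'U_iU_i'+O(\eta/\sqrt N)=e_i'\Ub\Ub'+O(\eta/\sqrt N).
\]
Thus $\|UU'-\Ub\Ub'\|_{2,\infty}\lesssim\eta(N^{-1/2}+\|U\|_{2,\infty})$. This first gives $\|U\|_{2,\infty}\lesssim N^{-1/2}$, and then $\|UU'-\Ub\Ub'\|_{2,\infty}\lesssim\eta/\sqrt N$. Let $O$ be the polar factor of $U'\Ub$, so that $\|U'\Ub-O\|\lesssim\eta^2$. The first claim of (c) follows. The second follows from (b), since $O'\Lambda O=(UO)'\Phi(UO)$. \qed

\medskip
We record some consequences. On the event of the lemma, $\|\Phi\|_{2,\infty}\lesssim d^{-1/2}$ and $\|\Phi(I-UU')\|\lesssim\eta$. Splitting along $UU'$ and $I-UU'$ gives
\begin{equation}\label{eq:powers}
\|\Phi^3\Gamma\|_{\max}\lesssim N^{-1}+\eta/d,\qquad \|\Phi^3\|_{2,\infty}\lesssim N^{-1/2}+\eta^2d^{-1/2}.
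\end{equation}

\subsection{Proofs of Theorems~\ref{thm:rowwise} and~\ref{thm:cov}}

Condition on a graph satisfying Lemma~\ref{lem:graph}. Then $\Delta\asymp1$, and $\kappa=(1-\rho)^{-2}$ is admissible by \eqref{eq:precision}. Apply Theorem~\ref{thm:expansion} with $v=e_1,\dots,e_N$ and $t=(\nu+1)\log N$. With high probability,
\begin{equation}\label{eq:rows}
\|L_T\|_{2,\infty}\lesssim\sqrt{\frac{\log N}T},\qquad \|U_SW-U-L_T\|_{2,\infty}\lesssim\sqrt{\frac NT}\sqrt{\frac{\log N}T}.
\end{equation}
Together with Lemma~\ref{lem:graph}(c), this proves the two bounds of Theorem~\ref{thm:rowwise}. Distinct rows of $\sqrt N\,\Ub$ are more than one apart, so Lemma~\ref{lem:kmeans} gives exact recovery.

For Theorem~\ref{thm:cov}, we have $\eta\to0$. Fix $w\in\R^K$, put $\sigma_w^2=w'(I-F^2)F^{-4}w$, and condition further on $U'X$. For $j>K$,
\[
u_j'L_TOw=\frac1T\sum_t(u_j'\X_t)(b_j'U'\X_t),\qquad b_j=(U'\Gamma U-\gamma_jI)^{-1}Ow .
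\]
The series $(u_j'\X_t)_t$ are independent autoregressions with coefficients $O(\eta)$, and they are independent of $U'X$. Their covariance matrices are $I+O(\eta)$ in spectral norm. The displayed variables are therefore conditionally independent centred Gaussians. Uniformly in $j$, their variances are
\[
\frac{1+o(1)}T\,b_j'U'S_TUb_j=\frac{w'\Gamma_F(\Gamma_F-I)^{-2}w+\op(1)}T=\frac{\sigma_w^2+\op(1)}T .
\]
Since $\|U\|_{2,\infty}\to0$, the vector $\sqrt T L_TOw$ has the conditional law of $\sigma_wg+Mg$, where $g\sim\mathcal N(0,I_N)$ and $\|M\|_{2,\infty}=\op(1)$. Here $\|Mg\|_{\max}=\op(\sqrt{\log N})$, while $\max_{i\in\zeta_k}g_i=\{1+\op(1)\}\sqrt{2\log N}$. With $s_N=\sqrt{N\log N/T}$, we obtain
\begin{equation}\label{eq:max}
\max_{i\in\zeta_k}\sqrt N\,e_i'L_TOw=s_N\{\sqrt2\,\sigma_w+\op(1)\}.
\end{equation}
In view of \eqref{eq:rows}, this also shows that the first rate in Theorem~\ref{thm:rowwise} is attained.

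Let $x_i$ be the rows of $\sqrt N\,U_SWO$. Since $\|U_SWO-\Ub\|_F=\op(1)$, Lemma~\ref{lem:kmeans} shows that the rescaled centres satisfy $\hat c_k=e_k/\sqrt{\pi_k}+\op(1)$, and that only $\op(N)$ points are misclassified. A point $x_i$ is strictly closer to $\hat c_l$ than to $\hat c_k$ exactly when $(x_i-\hat c_k)'(\hat c_l-\hat c_k)-\|\hat c_l-\hat c_k\|^2/2$ is positive. By \eqref{eq:rows}, \eqref{eq:max} and Lemma~\ref{lem:graph}(c), the maximum of this quantity over $i\in\zeta_k$ is
\[
\sqrt2\,s_N\sigma_{\delta_{kl}}-\|\delta_{kl}\|^2/2+\op(1+s_N).
\]
With probability tending to one, this is negative for all $k\ne l$ above the stated threshold, and positive for some $k\ne l$ below it. In the second case a vertex is separated from the majority of its community. \qed

\subsection{Proof of Theorem~\ref{thm:order}(a)}

Put $y_N=N\log N/d^2$. If $y_N<1$, then $T_\star\ge(\log2)N\log N$ and Theorem~\ref{thm:rowwise} applies. Suppose that $y_N\ge1$, and take $C_\star$ so that $T\ge8n+1$. Put $\mu=\sqrt n/d$. Then $\mu^2\ge C_1\log(1+y_N)$ and $h=\rho\mu/10$. Taking $C_1$ large ensures that $h\ge4$ and $n\ge d^2$.

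\paragraph{Step 1: conditioning on the odd times.} Let $\mathcal F$ be generated by $z$, $A$ and the observations at odd times, and put $\Omega=(I+\Phi^2)^{-1}$. By \eqref{eq:precision}, given $\mathcal F$, the observations at times $2,4,\dots,8n$ are independent with laws $\mathcal N(\Omega\Phi\bm V_t,\Omega)$. The four matrices $Y^{(r)}$ are thus conditionally independent.

Fix $r$, drop it from the notation, and put $\hat C=n^{-1}\sum_{t\in\mathcal T_r}\bm V_t\bm V_t'$. Then $Y_{ij}=m_{ij}+G_{ij}$, where
\[
m_{ij}=\sqrt n\,(\Omega\Phi\hat C)_{ij}/\hat C_{jj}^{1/2}.
\]
The matrix $G$ is conditionally centred Gaussian, and the covariance of $G_{ij}$ and $G_{kl}$ is $\Omega_{ik}\hat C_{jl}/(\hat C_{jj}\hat C_{ll})^{1/2}$.

We have $\E(\hat C\mid A)=2\Omega^{-1}\Gamma$, whose diagonal entries are $2+O(1/d)$. Also $\E(\Omega\Phi\hat C\mid A)=2\Phi+2\Phi^3\Gamma$. Apply \eqref{eq:cov} and \eqref{eq:powers}, using $\|\Omega\Phi\|_{2,\infty}\lesssim d^{-1/2}$ and $d/N\le\eta$. With high probability, for all $i,j$,
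\[
1\le\hat C_{jj}\le4,\qquad \|\hat C\|\lesssim p:=1+N/d^2,\qquad m_{ij}=2\sqrt n\,\Phi_{ij}/\hat C_{jj}^{1/2}+O(\mu\eta).
\]
We work on this $\mathcal F$-measurable event. The covariance of $G$ then has norm $O(p)$, and $\Var G_{ij}=\Omega_{ii}\in[1-C/d,1]$. For large $C_0$, Lemma~\ref{lem:graph}(b) gives
\begin{equation}\label{eq:means}
m_{ij}\ge4h\ \text{ if }A_{ij}=1,\qquad |m_{ij}|\le C\mu\eta\le h/4\ \text{ if }A_{ij}=0 .
\end{equation}

\paragraph{Step 2: accuracy of the thresholded matrices.} Fix $\varepsilon\in(0,1)$. We claim that, for large $C_1$ and any fixed $x\in\R^N$, with high conditional probability,
\begin{equation}\label{eq:claim}
\|\hat A-A\|\le\varepsilon d,\qquad \|(\hat A-A)x\|_{\max}\le\varepsilon d\|x\|_{\max}.
\end{equation}

If $d\le N^{2/5}$, then $h^2\ge\rho^2C_1(\log N)/500$. For large $C_1$, we have $\E\psi(g)\le N^{-3}$, and $\|G\|_{\max}\le h/2$ with high probability. By \eqref{eq:means}, $\psi(Y_{ij})=A_{ij}$ for all $i,j$. Hence $\|\hat A-A\|_{\max}\le N^{-3}$, which implies \eqref{eq:claim}.

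Now let $d>N^{2/5}$ and put $q=e^{-h^2/8}$. Note that $q\mu^2y_N^2\to0$ as $C_1\to\infty$, uniformly over $y_N\ge1$.

We first bound the bias. Let $\Upsilon(m,s)=\E\psi(m+sg)$. As $\psi$ vanishes on $[-h,h]$, differentiating the Gaussian density gives $|\partial_m^2\Upsilon|+|\partial_s\Upsilon|\lesssim q$ for $|m|\le h/4$ and $1/2\le s\le1$. As $\psi$ is even, $\partial_m\Upsilon(0,s)=0$. By \eqref{eq:means}, the entries of $\E(\hat A\mid\mathcal F)-A$ are $O(q\mu^2\eta^2)$ where $A_{ij}=0$, and $O(q)$ where $A_{ij}=1$. The absolute row and column sums of this matrix are therefore $O(q\mu^2y_Nd)$, which is at most $\varepsilon d/2$.

For the fluctuation we use the inequality of \citet[Theorem~2.2]{pisier1986}. For a continuously differentiable Lipschitz map $\Xi$ of a centred Gaussian vector $G$, a seminorm $|\cdot|$, and $\ell\ge1$, it states that
\[
\E|\Xi(G)-\E\Xi(G)|^\ell\le(\pi/2)^\ell\,\E|\mathrm D\Xi(G)[\tilde G]|^\ell,
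\]
where $\tilde G$ is an independent copy of $G$. For $\Xi(G)=\hat A$, the derivative is $\dot\psi(Y)\odot\tilde G$. Adding an independent Gaussian matrix and applying Jensen's inequality, we may replace $\tilde G$ by $C\sqrt p\,\mathcal W$, where $\mathcal W$ has independent standard Gaussian entries.

Take $\ell=\lceil\nu\log N\rceil$, and let $\beta$ be the largest Euclidean norm of a row or column of $\dot\psi(Y)$. Given $Y$, the norm $\|\dot\psi(Y)\odot\mathcal W\|$ exceeds $u$ with probability at most $2N\exp\{-u^2/(2\beta^2)\}$ \citep[Theorem~4.1.1]{tropp2015}. A union bound over rows gives the same tail for $\|\{\dot\psi(Y)\odot\mathcal W\}x\|_{\max}$ when $\|x\|_{\max}\le1$. Both variables thus have conditional $L^\ell$ norm $O(\beta\sqrt{\log N})$.

By \eqref{eq:means}, $\dot\psi(Y_{ij})\ne0$ forces $|G_{ij}|\ge3h/4$. Hence
\[
|\dot\psi(Y_{ij})|\le2\min\{(|G_{ij}|-h/2)_+,1\}.
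\]
The right side is $2$-Lipschitz in $G_{ij}$ and has second moment $O(q)$. Gaussian concentration for its $2N$ row and column norms shows that $\beta$ has $L^\ell$ norm $O(\sqrt{Nq}+\sqrt{p\log N})$. By Markov's inequality, with high probability the fluctuation of $\hat A$ in either seminorm is at most
\[
C\big(\sqrt{pqN\log N}+p\log N\big)\lesssim\sqrt q\,y_Nd+N^{1/5}\log N .
\]
For large $C_1$ and $N$ this is at most $\varepsilon d/2$, which proves \eqref{eq:claim}.

\paragraph{Step 3: clustering.} We have $\|\hat A^{(0)}-P\|\lesssim(\varepsilon+\eta)d$, and the $K$th singular value of $P$ has order $d$. Wedin's theorem and Lemma~\ref{lem:kmeans} give $\|\hat Z-Z\|_F\lesssim(\varepsilon+\eta)\sqrt N$ after relabelling. We next show that
\begin{equation}\label{eq:cube}
\|A^3(\hat Z-Z)\|_{\max}\lesssim(\varepsilon+\eta)d^3 .
\end{equation}
The adjacency versions of Lemma~\ref{lem:graph} and \eqref{eq:powers} are statements about $A$, so they may be used in both models. If $d>N^{2/5}$, then \eqref{eq:powers} gives $\|A^3\|_{2,\infty}\lesssim d^3/\sqrt N$, and \eqref{eq:cube} follows. If $d\le N^{2/5}$, then $\|\hat A^{(0)}-A\|\le N^{-2}$. In that case Wedin's theorem, Lemma~\ref{lem:graph}(c) and Lemma~\ref{lem:kmeans} give $\hat Z=Z$.

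By conditional independence, we may apply \eqref{eq:claim} successively to the columns of $\hat Z$, $\hat A^{(1)}\hat Z$ and $\hat A^{(2)}\hat A^{(1)}\hat Z$. Since the row sums of $A$ are at most $2d$,
\[
\|\hat A^{(3)}\hat A^{(2)}\hat A^{(1)}\hat Z-A^3\hat Z\|_{\max}\lesssim\varepsilon d^3 .
\]
Let $Q=B\diag(\pi)$. Lemma~\ref{lem:graph}(a) gives $\|AZ-dZQ\|_{\max}\lesssim\eta d$, and so $\|A^3Z-d^3ZQ^3\|_{\max}\lesssim\eta d^3$. Row $i$ of the final embedding is therefore within $O\{(\varepsilon+\eta)d^3\}$ of row $z_i$ of $d^3Q^3$. The rows of the fixed nonsingular matrix $Q^3$ are distinct. For small $\varepsilon$ and large $C_0$, Lemma~\ref{lem:kmeans} gives exact recovery. \qed

\subsection{Proof of Theorem~\ref{thm:order}(b)}

Extra observations can be ignored, so take $T=\lfloor c_\star T_\star\rfloor$. Then $T/d^2\le c_\star\log(1+y_N)\le c_\star\log N$. Let $\Pb_z$ be the law of the data given $z$. For $i\in\zeta_1$, let $z^i$ be $z$ with the label of $i$ changed to $2$. We show that if $z$ and $z^i$ are balanced, then for every event $\mathcal E$,
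\begin{equation}\label{eq:transfer}
\Pb_{z^i}(\mathcal E)\lesssim N^{Cc_\star}\{\Pb_z(\mathcal E)+N^{-1}\}^{1/8}.
\end{equation}

\paragraph{Step 1: a linear surrogate.} Write $A=A_0+ae_i'+e_ia'+e_ie_i'$, where $a_i=0$ and the $i$th row and column of $A_0$ vanish. Given the labels, $a$ is independent of $A_0$. The law of $A_0$ is the same under $z$ and $z^i$. Put
\[
\theta=\rho/\|A_0\|,\qquad \Phi_0=\theta A_0,\qquad E_a=\theta(ae_i'+e_ia').
\]
Let $u$ be a unit Perron vector of $A$. Then $\|A\|\ge\|A_0\|\ge u'A_0u\ge(1-2u_i^2)\|A\|$. On the event of Lemma~\ref{lem:graph}, $u$ lies in the span of $U$, so $u_i^2\lesssim1/N$. Therefore $\theta\asymp1/d$, and
\[
\|\Phi-\Phi_0-E_a\|_F\lesssim\|\Phi\|_F/N+\theta\lesssim1/d,\qquad \|E_a^2\|_F\lesssim\theta^2\|a\|^2\lesssim1/d .
\]

Split the data into $x=(X_{i,t})_{t\le T}$ and the vector $Y$ of all other coordinates. In this ordering $\Theta(\Phi_0)=\diag(I_T,\Theta_0)$. By \eqref{eq:precision} and the last display,
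\begin{equation}\label{eq:block}
\Theta(\Phi)=\begin{pmatrix}I_T&C_a'\\ C_a&\Theta_0\end{pmatrix}+\mathcal R,\qquad C_a=\theta(-J_1\otimes a+J_0\otimes\Phi_0a),
\end{equation}
where $\|\mathcal R\|\lesssim1/d$ and $\|\mathcal R\|_F\lesssim\sqrt T/d$. Here the zero $i$th coordinates of $a$ and $\Phi_0a$ are omitted. The matrix $C_a$ is linear in $a$, and $\|C_a\|\le3\theta\|a\|$.

For every $A$, define a surrogate law by
\[
x\sim\mathcal N(0,I_T),\qquad Y\mid x\sim\mathcal N(-\Theta_0^{-1}C_ax,\Theta_0^{-1}).
\]
Its precision is the block matrix in \eqref{eq:block} with $C_a'\Theta_0^{-1}C_a$ added to the upper left block. On the event above, this $T\times T$ correction has spectral norm $O(1/d)$. By \eqref{eq:gauss}, the true and surrogate laws given $A$ then satisfy $1+\chi^2\le e^{CT/d^2}\le N^{Cc_\star}$ in both directions. Let $\tilde\Pb_z$ be the surrogate law averaged over $A$ given $z$. By \eqref{eq:cs} and Jensen's inequality,
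\begin{equation}\label{eq:surrogate}
\Pb_{z^i}(\mathcal E)\le N^{Cc_\star}\tilde\Pb_{z^i}(\mathcal E)^{1/2}+O(N^{-1}),\qquad
\tilde\Pb_z(\mathcal E)\le N^{Cc_\star}\Pb_z(\mathcal E)^{1/2}+O(N^{-1}).
\end{equation}

\paragraph{Step 2: reduction to independent coordinates.} Under the surrogate, $(A_0,x)$ is independent of $a$ and has the same law for both labellings. Given $(A_0,x)$, we have $\Theta_0^{1/2}Y=Ma+g$, where $g$ is standard Gaussian and $M$ is a known matrix with $\|M\|\le3\theta\|x\|/(1-\rho)$. Since $T/\log N\to\infty$, with high probability $(A_0,x)$ is such that $\|M\|\le\mu:=C\sqrt T/d$.

In that case $Ma+g$ can be generated from $\mu a+\tilde g$, with $\tilde g$ standard Gaussian. To do so, multiply by $M/\mu$ and add independent $\mathcal N(0,I-MM'/\mu^2)$ noise. The coordinates of $\mu a+\tilde g$ are independent mixtures of the form in \eqref{eq:mix}, whose weights under $z$ and $z^i$ differ by at most $\alpha_N$. Since randomisation cannot increase $\chi^2$, the two conditional laws of $Y$ satisfy
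\[
\log(1+\chi^2)\le2N\alpha_N^2(e^{\mu^2}-1)\le\frac{2\log N}{y_N}\{(1+y_N)^{Cc_\star}-1\}\le2Cc_\star\log N,
\]
provided that $Cc_\star\le1$. Hence $\tilde\Pb_{z^i}(\mathcal E)\le N^{Cc_\star}\tilde\Pb_z(\mathcal E)^{1/2}+O(N^{-1})$. Combining this with \eqref{eq:surrogate} proves \eqref{eq:transfer}.

\paragraph{Step 3: averaging.} Fix an estimator, and let $\mathcal E_i$ be the event that it returns the partition defined by $z^i$. These events are disjoint, so $\sum_{i\in\zeta_1}\Pb_z(\mathcal E_i)\le1$. By \eqref{eq:transfer} and concavity,
\[
\frac1{N_1}\sum_{i\in\zeta_1}\Pb_{z^i}(\mathcal E_i)\lesssim N^{Cc_\star-1/8},
\]
which tends to zero for small $c_\star$. Now draw $z$ from its prior, and draw $i$ uniformly from $\zeta_1$. At a labelling with block sizes $(N_k)$, the law of $z^i$ has density $\pi_1N_2/\{\pi_2(N_1+1)\}$ with respect to the prior. This density tends to one in probability, so the two laws are within $o(1)$ in total variation. Moreover, $z$ and $z^i$ are both balanced with probability tending to one. The probability of exact recovery under the prior therefore tends to zero. \qed

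\subsection{Proof of Theorem~\ref{thm:sharp}(a)}

Condition on a graph satisfying Lemma~\ref{lem:graph}. By the Markov property, the mutual information between the two segments used by the algorithm is $-\frac12\log\det(I-\Phi^{2m})\lesssim N\rho^{2m}\to0$. By Pinsker's inequality we may treat the segments as independent.

The output does not change if $\hat U$ and the centres are rotated together. We may therefore take $\hat U=U_SWO$, computed from the first segment. Since $T_1/N\to\infty$, we have $\|\hat U-\Ub\|=\op(1)$ and $\sqrt N\hat c_k=e_k/\sqrt{\pi_k}+\op(1)$.

For $r=1,2$, the vectors $v=\Phi^r\Gamma e_i$ satisfy $\|v\|\lesssim d^{-1/2}$ and $\|U'v\|\lesssim N^{-1/2}$. Theorem~\ref{thm:expansion} gives $\|v'(\hat U-UO)\|\lesssim\eta/\sqrt{T_1}+\sqrt N/T_1$ for all of them, with high probability. By Lemma~\ref{lem:graph}(c),
\begin{equation}\label{eq:bias}
\max_i\|\hat U'\Phi^r\Gamma e_i-F^r\Gamma_F\Ub'e_i\|=\op(N^{-1/2}),\qquad r=1,2 .
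\end{equation}

Condition also on the first segment, and let $n=\{1-o(1)\}T$ be the number of averaged times. The vectors
\[
\mathrm{ave}\{X_{i,t}(f_{t-1}+f_{t+1})\}\qquad\text{and}\qquad\mathrm{ave}(X_{i,t}f_t)-\hat U'e_i
\]
have means $2\hat U'\Phi\Gamma e_i$ and $\hat U'\Phi^2\Gamma e_i$. By \eqref{eq:chaos} and \eqref{eq:bias}, both vectors are $\Op(N^{-1/2})$ uniformly in $i$. Also $\hat F\to F$ and $\hat H\to H$ in probability, again by \eqref{eq:chaos}. Define $\tilde s_i$ as $s_i$ with $F$ in place of $\hat F$. Since $(2F-F^3)\Gamma_F=HF$, we have, uniformly over $i\in\zeta_k$,
\[
s_i=\tilde s_i+\op(N^{-1/2}),\qquad \E\tilde s_i=HFe_k/\sqrt{N\pi_k}+\op(N^{-1/2}).
\]

Fix $w\in\R^K$. Up to an additive constant, $w'\tilde s_i=x'y/n$, where $x_t=X_{i,t}$ and $y_t=w'(f_{t-1}+f_{t+1}-Ff_t)$. Isserlis' formula gives $\Var(x'y)=\tr(C_{xx}C_{yy})+\tr(C_{xy}^2)$ in terms of the covariance blocks of $(x,y)$. We have $\|(\Gamma-I)e_i\|\lesssim d^{-1/2}$ and $\|\Phi^r\Gamma e_i\|\lesssim\rho^rd^{-1/2}$ for $r\ge1$, while $\|\hat U\|_{2,\infty}=\op(1)$. Summing over lags shows that $\|C_{xx}-I\|+\|C_{xy}\|=\op(1)$, uniformly in $i$. Furthermore,
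\[
\Var y_t=w'(2I+2F^2-4F^2+F^2)\Gamma_Fw+\op(1)=w'Hw+\op(1).
\]
Hence $\Var(w'\tilde s_i)=\{w'Hw+\op(1)\}/n$. Take $w=F\delta_{kl}$, and apply \eqref{eq:chaos} with $t=(1+\varepsilon/2)\log N$. A union bound gives
\[
\max_i\sqrt N\,|\delta_{kl}'F(\tilde s_i-\E\tilde s_i)|\le\sqrt{\frac{(2+\varepsilon)\mathcal I_{kl}N\log N}n}+\op(1)\le\frac{\mathcal I_{kl}}2\sqrt{\frac{1+\varepsilon/2}{1+\varepsilon}}+\op(1).
\]
For $i\in\zeta_k$, consider the squared distance in step 3 for label $l$ minus that for label $k$. After multiplication by $N$, it equals
\[
\mathcal I_{kl}+2\sqrt N\,\delta_{kl}'F(\tilde s_i-\E\tilde s_i)+\op(1),
\]
uniformly in $i$. With probability tending to one, this is positive for all $k\ne l$ and all $i\in\zeta_k$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}(b)}

Take $T=\lfloor(1-\varepsilon)\topt N\log N\rfloor$, and put $\bar T=(1-\varepsilon/2)\topt N\log N$. Let $(k,l)$ minimise $\mathcal I_{kl}$, and let
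\[
\mathcal V=\{i\le N/\log^2N:z_i\in\{k,l\}\}.
\]
Reveal $\mathcal V$, the labels outside $\mathcal V$, and the block sizes. With probability tending to one, $z$ is balanced and each of the two labels occurs in $\mathcal V$ a number of times of order $N/\log^2N$. We condition on such revealed information. Then $z$ is uniform over the compatible labellings, which define distinct partitions.

\paragraph{Step 1: a known normalisation.} Let $u\ge0$ be a unit Perron vector of $A$. Deleting the edge $\{i,j\}$ lowers $\|A\|$ by an amount in $[0,2u_iu_jA_{ij}]$. The Efron--Stein inequality and Lemma~\ref{lem:graph} give
\[
\Var(\|A\|\mid z)\le4\,\E\Big(\sum_{i<j}u_i^2u_j^2A_{ij}\Bigm|z\Big)\lesssim d/N ,
\]
where we bound the sum by one off the event of the lemma. Put $\theta=\rho/\E(\|A\|\mid z)$. This number depends only on the block sizes, and $\theta\sim\rho/(d\|B_\pi\|)$. Moreover,
\[
\|\Phi-\theta A\|_F=\Op\big(\sqrt{Nd}\,\sqrt{d/N}/d^2\big)=\Op(1/d).
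\]
Since $T/d^2\to0$, \eqref{eq:precision} and \eqref{eq:gauss} allow us to replace $\Phi$ by $\theta A$ at a total variation cost of $o(1)$. At a further cost of $o(1)$, we may start the recursion from $\X_{-m}=0$, with $m=\lceil\log^2N\rceil$. Indeed, this only multiplies the covariance of $\X_1$ by $I-(\theta A)^{2m+2}$.

\paragraph{Step 2: comparison with a Gaussian shift.} Let $U_0$ be the normalised membership matrix of the vertices outside $\mathcal V$, with zero rows on $\mathcal V$. Then $\|U_0-\Ub\|\to0$. Define the known matrix $\Gamma_0=I+U_0(\Gamma_F-I)U_0'$. The path started from zero differs from a stationary path with the same innovations by $\Op(\sqrt N)=\op(\sqrt T)$ in Frobenius norm. By \eqref{eq:cov} and Lemma~\ref{lem:graph}(b), with probability tending to one,
\begin{equation}\label{eq:gram}
\sum_{t=-m}^{T-1}\X_t\X_t'\preceq G:=\bar T\,\Gamma_0 .
\end{equation}

We now complete the experiment so that its Gram matrix is exactly $G$. This is a matrix version of sampling up to a fixed amount of information \citep[compare][]{lai1983,smith2022}. Regard the recursion as a regression with design vectors $x_s=\X_{s-1}$ and responses $r_s=\Phi x_s+\bm\epsilon_s$. If the next design vector would violate $\sum x_sx_s'\preceq G$, use zero for it and for all later steps up to time $T$. Then make $N$ further observations, using the columns of $(G-\sum x_sx_s')^{1/2}$ as design vectors. On the event \eqref{eq:gram}, this experiment contains the original data. It therefore suffices to prove the lower bound for it.

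For any real matrix $\Phi$, its likelihood ratio against $\Phi=0$ is
\[
\exp\{\tr(\Phi'M)-\tfrac12\tr(\Phi G\Phi')\},\qquad M=\sum_sr_sx_s' .
\]
Thus $M$ is sufficient. The ratio integrates to one for every $\Phi$, which determines the Laplace transform of $M$. It follows that the rows of $M-\Phi G$ are independent $\mathcal N(0,G)$ vectors.

For $\Phi=\theta A$, the matrix $M$ has the law of $\sqrt{\bar T}\{M_1+M_2(\Gamma_F-I)^{1/2}U_0'\}$, where
\[
M_1=\theta\sqrt{\bar T}A+\mathcal W_1,\qquad M_2=\theta\sqrt{\bar T}AU_0(\Gamma_F-I)^{1/2}+\mathcal W_2,
\]
and $\mathcal W_1,\mathcal W_2$ are independent standard Gaussian matrices. We may suppose that both $M_1$ and $M_2$ are observed. Since $A$ is symmetric with known diagonal, $M_1$ reduces to the variables
\[
Y_{ij}=Y_{ji}=\mu A_{ij}+g_{ij}\quad(i<j),\qquad \mu=\theta\sqrt{2\bar T}\to0,
\]
with independent standard Gaussian $g_{ij}$.

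As $U_0$ vanishes on $\mathcal V$, the observations split, given $z$, into the following independent parts.
\begin{itemize}
\item Those involving only edges with both ends outside $\mathcal V$. Their law does not depend on the unknown labels.
\item The \emph{inner} variables $Y_{ij}$ with $i,j\in\mathcal V$.
\item For each $i\in\mathcal V$, the variables $(Y_{ij})_{j\notin\mathcal V}$ together with row $i$ of $M_2$. Call their joint law $R_{z_i}$.
\end{itemize}

\paragraph{Step 3: a single vertex.} We claim that, for some $c_\varepsilon>0$ and all large $N$,
\begin{equation}\label{eq:single}
R_k(dR_l/dR_k\ge2)\ge N^{-1+c_\varepsilon},
\end{equation}
and likewise with $k$ and $l$ exchanged.

Index vectors by $j\notin\mathcal V$. Put $p^k_j=\alpha_NB_{kz_j}$, and define the linear map $b(a)=\theta\sqrt{\bar T}(\Gamma_F-I)^{1/2}U_0'a$. Under $R_k$, the $a_j$ are independent $\mathrm{Bernoulli}(p_j^k)$ variables, and we observe $Y_j\sim\mathcal N(\mu a_j,1)$ and $w\sim\mathcal N(b(a),I_K)$. Since $\theta(p^k-p^l)=U_0\{F\delta_{kl}+o(1)\}/\sqrt N$,
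\[
\mathcal D:=\mu^2\|p^k-p^l\|^2+\|b(p^k-p^l)\|^2=\frac{\bar T}N\{\mathcal I_{kl}+o(1)\}=\{8(1-\varepsilon/2)+o(1)\}\log N .
\]
Choose $s\in(1/2,1)$ with $4s^2(1-\varepsilon/2)<1$, and put $\bar p=p^k+s(p^l-p^k)$. Under a reference law $Q$, let the $Y_j$ be independent with densities $f_{\bar p_j}$, and let $g=w-b(\bar p)$ be an independent standard Gaussian vector. Then
\begin{equation}\label{eq:lr}
\frac{dR_k}{dQ}=\prod_j(1+v_j)\cdot\hat\E\exp\big\{g'b(a-\bar p)-\tfrac12\|b(a-\bar p)\|^2\big\}.
\end{equation}
Here $v_j=(p_j^k-\bar p_j)\vartheta_j$, with $\vartheta_j=(\varphi_\mu-\varphi_0)(Y_j)/f_{\bar p_j}(Y_j)$. Under $\hat\E$, the $a_j$ are independent Bernoulli variables with means $\hat p_j=p_j^k\varphi_\mu(Y_j)/f_{p_j^k}(Y_j)$.

Put $\ell_j=\mu Y_j-\mu^2/2$. Then $\vartheta_j=\ell_j+O(\ell_j^2e^{2|\ell_j|})$. Under $Q$, uniformly in $j$, the variable $\vartheta_j$ has mean zero, variance $\{1+o(1)\}\mu^2$, and fourth moment $O(\mu^4)$. As $\alpha_N^2\mu^2\asymp\log N/N$, we get $\sum_j\E_Qv_j^2=O(\log N)$ and $\sum_j\E_Qv_j^4\to0$. Hence $\max_j|v_j|=\op(1)$. Expanding the logarithm and applying Chebyshev's inequality gives
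\[
\sum_j\log(1+v_j)=-\tfrac12\mu^2\|p^k-\bar p\|^2+\op(\log N).
\]

Next, $|\hat p_j-p_j^k|\le p_j^k(e^{|\ell_j|}-1)$, so $\sum_j|\hat p_j-p_j^k|=\Op(\mu d)=\op(d)$. By Bernstein's inequality, the $K$ block sums of $a-\hat p$ are at most $d^{4/5}$ in modulus, outside a set of $\hat\E$-measure $\Op(e^{-\sqrt d})$. Off this exceptional set, $\|b(a-p^k)\|=\op(\sqrt{\log N})$. On it, the integrand in \eqref{eq:lr} is at most $e^{\|g\|^2/2}=\Op(1)$, so its contribution is smaller than any power of $N$. The logarithm of the second factor in \eqref{eq:lr} is therefore $-\frac12\|b(p^k-\bar p)\|^2+\op(\log N)$.

The same argument applies to $R_l$. Thus, under $Q$,
\[
\log\frac{dR_k}{dQ}=-\frac{s^2}2\mathcal D+\op(\log N),\qquad \log\frac{dR_l}{dQ}=-\frac{(1-s)^2}2\mathcal D+\op(\log N).
\]
By the choice of $s$, there is $c_\varepsilon>0$ such that $dR_l/dR_k\ge2$ and $dR_k/dQ\ge2N^{-1+c_\varepsilon}$, with $Q$-probability tending to one. Integrating $dR_k/dQ$ over this event proves \eqref{eq:single}.

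\paragraph{Step 4: exchanging two labels.} By \eqref{eq:single} and independence, with probability tending to one there are $i\in\mathcal V\cap\zeta_k$ and $j\in\mathcal V\cap\zeta_l$ whose own parts of the data each favour the wrong label by a factor of at least two. Choose such a pair without using the inner variables.

Exchanging the two labels gives a compatible labelling and changes the laws of at most $2|\mathcal V|$ inner variables. By \eqref{eq:mix}, the corresponding likelihood ratio has mean one and variance at most $\exp(C|\mathcal V|\alpha_N^2\mu^2)-1=O(1/\log N)$. With probability tending to one, the exchanged labelling therefore has strictly larger likelihood than $z$. Under a uniform prior, maximum likelihood maximises the probability of exact recovery. That probability thus tends to zero for every estimator. \qed

\subsection{The example for Section~\ref{sec:general}}\label{app:example}

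Let $u,e_1,w_3,\dots,w_N$ be an orthonormal basis, with $u$ constant on its last $N-1$ coordinates. For independent standard Gaussian variables $\xi_t$ and $g_{j,t}$, put
\[
\X_t=2\xi_tu+\xi_{t-1}e_1+\sum_{j\ge3}2^{-1/2}(g_{j,t}+g_{j,t-1})w_j .
\]
Then $\Gamma=I+3uu'$, and we may take $K=1$, $\Delta=3$ and $\kappa=5$. Suppose that $T/N\to\infty$ and $T/N^2\to0$. Since $e_1'Eu$, $e_1'Ee_1$ and $u'Eu$ are $\Op(T^{-1/2})$, the first two terms of \eqref{eq:series} give
\[
e_1'\hat\Pi u=\frac19\sum_{j\ge3}(e_1'Ew_j)(w_j'Eu)+\Op\{T^{-1/2}+(N/T)^{3/2}\}.
\]
Given $(\xi_t)$, the summands are independent and identically distributed. Their variance is $\Op(T^{-2})$. Their mean is $\{1+\op(1)\}/T$, because $w_j'\X_t$ has lag-one covariance $1/2$. Hence, by \eqref{eq:polar}, the first entry of $U_SW-U$ is $\{1+\op(1)\}N/(9T)$. This has the order of the last term in \eqref{eq:general}. \qed

\end{document}
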